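\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\HNN}{HNN}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\CAT}{CAT}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{A Short Proof of the Caplinger--Levitin Theorem on Horocyclic Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caplinger and Levitin proved that a group acting geometrically on a horocyclic product of $\CAT(-\kappa)$ spaces is virtually an ascending HNN extension of a finitely generated virtually nilpotent group if one of the two boundaries is connected, and is not finitely presented otherwise. We give a short proof of their full theorem that uses no structure theory of Lie groups or locally compact groups. Beyond textbook material, it relies only on Gromov's polynomial growth theorem and the Bieri--Strebel splitting theorem.
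\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Gromov-hyperbolic spaces with \textit{height functions} $h_X$ and $h_Y$, that is, negatives of Busemann functions based at points $\infty_X\in\partial X$ and $\infty_Y\in\partial Y$. The pairs of points with opposite heights form the \textit{horocyclic product}
\[X\bowtie Y=\{(x,y)\in X\times Y\mid h_X(x)+h_Y(y)=0\},\]
which receives a path metric from a norm on $\R^2$ (Definition \ref{def:metric}). Two regular trees give a model space for a lamplighter group, a hyperbolic plane and a tree give one for $\BS(1,n)$, and two hyperbolic planes give one for the lattices $\Z^2\rtimes\Z$ of Sol.

Caplinger and Levitin \cite{CL} showed that every group acting \textit{geometrically} (isometrically, properly discontinuously and cocompactly) on such a space behaves like one of these examples. The case is decided by the \textit{lower boundary} $\partial_lX=\partial X\setminus\{\infty_X\}$ and the \textit{upper boundary} $\partial^uY=\partial Y\setminus\{\infty_Y\}$. Our purpose is to give a short proof of this result.

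\begin{Theorem}[{\cite[Theorem A]{CL}}]\label{thm:main}
Suppose that $X$ and $Y$ are proper, geodesically complete $\CAT(-\kappa)$ spaces, $\kappa>0$, and that $\infty_X$ and $\infty_Y$ are not isolated in $\partial X$ and $\partial Y$. Metrize $X\bowtie Y$ by any admissible monotone norm, and let a group $G$ act geometrically on it.
\begin{enumerate}
\item If $\partial_lX$ and $\partial^uY$ are both disconnected, then $G$ is not finitely presented.
\item If exactly one of them is connected, then
\[G\cong\HNN(H,f)=\langle H,t\mid tkt\inv=f(k),\ k\in H\rangle\]
for a finitely generated virtually nilpotent group $H$ and an injective homomorphism $f:H\to H$ with $1<[H:f(H)]<\infty$.
\item If both are connected, then $G$ has a subgroup of index at most two of the form $H\rtimes\Z$, with $H$ finitely generated and virtually nilpotent.
\end{enumerate}
\end{Theorem}

The only earlier proof we know is the original one. It first describes $\Isom(X\bowtie Y)$ in terms of auxiliary metrics on $X$ and $Y$, using Ferragut's computation of the visual boundary \cite{Ferragut}. It then transfers the action to a product of millefeuille spaces, by means of an amenability theorem of Adams and the structure theory of amenable hyperbolic groups of Caprace--Cornulier--Monod--Tessera \cite{CCMT}. The new action is analyzed with Bass--Serre theory and theorems of Kivioja--Le Donne, Auslander, Gromov and Bieri--Strebel.

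Of these results we keep only the last two, stated as Theorems \ref{thm:Gromov} and \ref{thm:BS}. Gromov's theorem plays a minor part in \cite{CL}, whereas here it is the source of nilpotence. We never change the space on which $G$ acts, and we prove everything we need about horocyclic products, starting from one comparison inequality. We do not reprove the further results of \cite{CL}, such as the millefeuille models or the Lie-theoretic description of $f$.

\vspace{.3cm}

\noindent\textbf{Proof outline.} Vertical lines converge exponentially fast. Hence all the horizontal motion in a path with $n$ bounded steps can be carried out at a cost of $O(\log n)$ (Lemma \ref{lem:shortcut}). We use this shortcut twice. Applied to geodesic rays, it leads to the fact that every isometry preserves height up to sign and translation. So a subgroup $K\subset G$ of index at most two has a height change homomorphism, with kernel $\Gamma$ and infinite cyclic image. Applied to words in $\Gamma$, the shortcut shows that finitely generated subgroups of $\Gamma$ have polynomial growth.

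Now let $t\in K$ have minimal positive height change. We show that $\partial_lX$ is connected if and only if $K$ is an ascending HNN extension, with stable letter $t$, of a finitely generated subgroup of $\Gamma$ (Proposition \ref{prop:criterion}). One direction is a chain argument and the other is a bisection argument. The same holds for $\partial^uY$ and $t\inv$, and each part of Theorem \ref{thm:main} then takes a few lines.

\subsection{Relation to earlier work}

Several ideas come from \cite{CL}. These are the retractions of Subsection \ref{subsec:metric}, the plan of recognizing vertical lines by a uniqueness property and then comparing height changes along asymptotic lines, the conjugation argument in Lemma \ref{lem:discrete}, and the use of Bieri--Strebel in Part 1. The path in Lemma \ref{lem:shortcut} has the shape of the geodesics described by Ferragut \cite{Ferragut}, and Lemma \ref{lem:rays} is our substitute for his classification of rays. Its proof selects times in the manner of the Pliss lemma \cite{Pliss}.

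Our boundary metrics are variants of Hamenst\"adt's \cite{Hamenstadt}. The action on two boundaries by reciprocal similarities is familiar from work of Farb--Mosher \cite{FM} and Dymarz \cite{Dymarz}. Obtaining polynomial growth from exponential contraction goes back to the theory of expanding maps (see \cite{Gromov}). Dahmani--Yaman \cite{DY} used growth in this way for horoballs; see also \cite{GSWW}. Caplinger \cite{Caplinger} studies the nilpotent subgroups of $\Gamma$ as well, but finds them through the millefeuille models. Finally, the link between ascending HNN extensions and connectivity on one side of a character is a theme of Bieri--Neumann--Strebel \cite{BNS}.

\subsection{Overview of the paper}

Section \ref{sec:prelim} fixes notation and constructs the shortcut. Section \ref{sec:isom} treats isometries, and Section \ref{sec:kernel} treats the group $\Gamma$. Section \ref{sec:proof} proves the connectedness criterion and Theorem \ref{thm:main}.

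\section{Horocyclic products and their vertical lines}\label{sec:prelim}

In this section we collect the metric estimates. Throughout the paper $X$ and $Y$ are as in Theorem \ref{thm:main}, rescaled by a common factor so that both are $\CAT(-1)$. Every statement about $X$ has a counterpart for $Y$. We refer to \cite[II.1, II.2, II.8, III.H.3]{BH} for the basic properties of geodesics, Busemann functions and boundaries. An \textit{$R$-chain} is a finite sequence of points in which consecutive points are at distance at most $R$.

\subsection{Negative curvature}

A \textit{vertical line} in $X$ is a $1$-Lipschitz map $V:\R\to X$ with $h_X(V(s))=s$. Since $h_X$ is $1$-Lipschitz, $V$ is a geodesic. For $r\le s$, the point $V(s)$ is the unique nearest point to $V(r)$ in the convex horoball $\{h_X\ge s\}$, so it lies on the ray from $V(r)$ to $\infty_X$. The vertical lines are therefore exactly the geodesic lines ending at $\infty_X$, parameterized by height. By geodesic completeness, every point lies on one.

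\begin{lemma}\label{lem:comparison}
If $V,V'$ are vertical lines in $X$ and $r,r'\le s$, then
\[d_X(V(s),V'(s))^2\le 2e^{r+r'-2s}\Big(\cosh d_X(V(r),V'(r'))-\cosh(r-r')\Big).\]
\end{lemma}

\begin{proof}
In the upper half-plane, take $V(s)=a+ie^s$ and $V'(s)=a'+ie^s$. By the distance formula, the expression in large parentheses equals $(a-a')^2/(2e^{r+r'})$. The right side is then the squared length of the horizontal segment from $V(s)$ to $V'(s)$, so the inequality holds in $\Ha^2$.

In general, take a comparison triangle $(ie^r,w_n,ie^n)$ for $(V(r),V'(r'),V(n))$. Along a subsequence, $w_n$ converges to a point $w$. Its distance from $ie^r$ is $d_X(V(r),V'(r'))$, and its height is $\lim_n\big(n-d_X(V'(r'),V(n))\big)=r'$. The sides $[V'(r'),V(n)]$ and $[w_n,ie^n]$ converge to the upward rays from $V'(r')$ and $w$. In the limit, the $\CAT(-1)$ inequality bounds $d_X(V(s),V'(s))$ by the corresponding distance in $\Ha^2$.
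\end{proof}

Write $D(s)=d_X(V(s),V'(s))$. The case $r=r'$ reads
\begin{equation}\label{eq:contract}
D(s)\le 2e^{r-s}\sinh\big(D(r)/2\big)\qquad(r\le s).
\end{equation}
Thus $D(s)\to0$ as $s\to+\infty$, and $D(r)\to\infty$ as $r\to-\infty$ unless $V=V'$.

Any two boundary points are joined by a line, so it follows that $V\mapsto V(-\infty)$ is a bijection from the set of vertical lines to $\partial_lX$. It is a homeomorphism for the topology of pointwise convergence. Indeed, convergent lines have convergent endpoints. Conversely, if $V_n(-\infty)\to V(-\infty)$, then the $V_n$ meet a common ball by hyperbolicity. They are then precompact by Arzel\`a--Ascoli, and $V$ is their only possible limit. From now on we regard
\[A=\partial_lX\qquad\text{and}\qquad B=\partial^uY\]
as the spaces of vertical lines in $X$ and $Y$.

\begin{lemma}\label{lem:nonisolated}
No point of $X$ lies on every vertical line.
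\end{lemma}

\begin{proof}
Otherwise $A$ is compact by Arzel\`a--Ascoli, and so $\infty_X$ is isolated in $\partial X$.
\end{proof}

\subsection{The metric on $X\bowtie Y$}\label{subsec:metric}

\begin{Def}\label{def:metric}
A norm $N$ on $\R^2$ is \textit{admissible} if $N(1,1)=1$ and $N(a,b)\ge(|a|+|b|)/2$. It is \textit{monotone} if it is non-decreasing in each of $a,b\ge0$. Given such a norm, we equip $M=X\bowtie Y$ with the path metric $d$ induced by the metric $N(d_X,d_Y)$, and with the height $h(x,y)=h_X(x)$.
\end{Def}

Exchanging $X$ with $Y$, and the two arguments of $N$, preserves all hypotheses and replaces $h$ by $-h$. This is the symmetry we appeal to below. For $p=(x,y)$ and $p'=(x',y')$, admissibility gives
\begin{equation}\label{eq:lower}
|h(p)-h(p')|\le\tfrac12\big(d_X(x,x')+d_Y(y,y')\big)\le d(p,p').
\end{equation}
For $V\in A$ and $W\in B$, define retractions of $M$ by
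\[P_V(x,y)=\big(V(h_X(x)),\,y\big),\qquad P_W(x,y)=\big(x,\,W(h_Y(y))\big).\]
Heights are $1$-Lipschitz and $N$ is monotone, so these maps do not increase lengths of paths and are $1$-Lipschitz. Since $N(1,1)=1$, the same is true of the maps $x\mapsto(x,W(-h_X(x)))$ from $X$ to $M$ and $y\mapsto(V(-h_Y(y)),y)$ from $Y$ to $M$. In particular,
\begin{equation}\label{eq:upper}
d\big((x,y),(x',y)\big)\le d_X(x,x'),\qquad d\big((x,y),(x,y')\big)\le d_Y(y,y')
\end{equation}
whenever these points lie in $M$. For arbitrary $p,p'$, choose $W$ through $y$ and pass through $(x',W(h_Y(y')))$ to get $d(p,p')\le d_X(x,x')+2d_Y(y,y')$. Together with \eqref{eq:lower}, this shows that the length space $M$ is proper.

A \textit{vertical line} in $M$ is a $1$-Lipschitz map $\sigma:\R\to M$ with $h(\sigma(s))=s$. By \eqref{eq:lower}, both of its coordinates have unit speed. So the vertical lines in $M$ are exactly the geodesics
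\[\sigma_{V,W}(s)=(V(s),W(-s)),\qquad V\in A,\ W\in B,\]
and they cover $M$. From \eqref{eq:contract}, \eqref{eq:lower} and \eqref{eq:upper} we read off the following.

\begin{lemma}\label{lem:asymptotic}
As $s\to+\infty$, the distance $d(\sigma_{V,W}(s),\sigma_{V',W'}(s))$ tends to $0$ if $W=W'$ and to $\infty$ otherwise. As $s\to-\infty$, it tends to $0$ if $V=V'$ and to $\infty$ otherwise.\qed
\end{lemma}

\begin{lemma}[Shortcut]\label{lem:shortcut}
Let $p_0,\dots,p_n$, with $n\ge1$, be an $R$-chain in $M$ whose heights lie in $[m_-,m_+]$. Then
\[d(p_0,p_n)\le\big(h(p_0)-m_-\big)+(m_+-m_-)+\big(m_+-h(p_n)\big)+4\log n+2C,\]
where $C=\sqrt{2\cosh 2R}$.
\end{lemma}

\begin{proof}
Choose a vertical line $\sigma_{V_k,W_k}$ through each $p_k$, and put $s_\pm=m_\pm\pm\log n$. The $X$-coordinates of the $p_k$ form a $2R$-chain by \eqref{eq:lower}, so Lemma \ref{lem:comparison} gives $d_X(V_k(s_+),V_{k+1}(s_+))\le C/n$. Hence $d_X(V_0(s_+),V_n(s_+))\le C$, and likewise $d_Y(W_0(-s_-),W_n(-s_-))\le C$.

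Starting at $p_0$, descend $\sigma_{V_0,W_0}$ to height $s_-$ and cross to $\sigma_{V_0,W_n}$. Ascend to height $s_+$, cross to $\sigma_{V_n,W_n}$, and descend to $p_n$. By \eqref{eq:upper}, each crossing costs at most $C$.
\end{proof}

\section{Isometries of horocyclic products}\label{sec:isom}

In this section we show that isometries of $M$ respect height and induce similarities of the boundaries. There are three steps.

\subsection{Step 1: Every ray rises or falls.}

\begin{Def}
A geodesic ray $\gamma:[0,\infty)\to M$ is \textit{rising} if $\liminf_{s\to\infty}d(\gamma(s),P_V\gamma(s))=0$ for every $V\in A$. It is \textit{falling} if the same holds with $P_W$ for every $W\in B$.
\end{Def}

\begin{lemma}\label{lem:rays}
Every geodesic ray in $M$ is rising or falling.
\end{lemma}

\begin{proof}
Write $\gamma(k)=(x_k,y_k)$ and $h_k=h(\gamma(k))$ for integers $k\ge0$. After adding opposite constants to $h_X$ and $h_Y$, we may assume $h_0=0$.

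We first claim that $|h_k|-\lambda k$ is unbounded above for each $\lambda\in(0,1)$. Suppose instead that $|h_k|\le\lambda k+O(1)$. Given $n\ge2$, let $i\le j$ be indices at which $h_0,\dots,h_n$ takes its two extreme values, in either order. Lemma \ref{lem:shortcut}, applied to $\gamma(0),\dots,\gamma(n)$ or to the reversed chain, gives
\begin{equation}\label{eq:three}
n\le|h_i|+|h_j-h_i|+|h_n-h_j|+O(\log n),
\end{equation}
with constants independent of $n$. The second and third terms are at most $j-i$ and $n-j$. Hence $i\le|h_i|+O(\log n)\le\lambda i+O(\log n)$, and so $i=O(\log n)$. Next, $j\le2|h_i|+|h_j|+O(\log n)\le\lambda j+O(\log n)$, and so $j=O(\log n)$. Then all of $h_0,\dots,h_n$ are $O(\log n)$, and \eqref{eq:three} says that $n=O(\log n)$. This contradiction proves the claim.

One sign of $h_k$ works for values of $\lambda$ arbitrarily close to $1$, and hence for all $\lambda<1$. By symmetry, assume that $h_k-\lambda k$ is unbounded above for all $\lambda<1$. We show that $\gamma$ is rising. Fix $\lambda\in[\frac12,1)$. The sequence $h_k-\lambda k$ reaches a new maximum at infinitely many times $n$, and for these
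\[h_n-h_k\ge\lambda(n-k)\qquad(0\le k\le n).\]
Fix such an $n$, let $k<n$, and put $m=n-k$. Then $h_k+h_{k+1}-2h_n\le1-m$. The numbers $\delta_k=1-(h_{k+1}-h_k)$ lie in $[0,2]$ and satisfy
\[\delta_k\le\delta_k+\dots+\delta_{n-1}=m-(h_n-h_k)\le(1-\lambda)m.\]
By \eqref{eq:lower}, we have $d_X(x_k,x_{k+1})\le2-d_Y(y_k,y_{k+1})\le1+\delta_k$. Also $\cosh(1+\delta)-\cosh(1-\delta)=2\sinh(1)\sinh(\delta)\le5\delta$ on $[0,2]$. If $V_k$ is a vertical line through $x_k$, Lemma \ref{lem:comparison} therefore gives
\[d_X\big(V_k(h_n),V_{k+1}(h_n)\big)^2\le10(1-\lambda)\,me^{1-m}.\]
Take square roots and sum over $k$ to obtain $d_X(V_0(h_n),x_n)\le c\sqrt{1-\lambda}$, where $c=\sum_{m\ge1}\sqrt{10me^{1-m}}<\infty$.

Let $V\in A$. Along our times $n$ we have $h_n\to\infty$, so $d_X(V(h_n),V_0(h_n))\to0$. By \eqref{eq:upper}, $\liminf_{s\to\infty} d(\gamma(s),P_V\gamma(s))\le c\sqrt{1-\lambda}$. Now let $\lambda\to1$.
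\end{proof}

\subsection{Step 2: Isometries preserve height up to sign and translation.}

\begin{prop}\label{prop:height}
For every $g\in\Isom(M)$, there are a sign and a constant $c$ such that $h\circ g=\pm h+c$.
\end{prop}

\begin{proof}
Let $\sigma$ be a vertical line, and consider the geodesic $\gamma=g\circ\sigma$.

Suppose that both halves of $\gamma$ are rising. For $V\in A$, the path $\sigma'=g\inv\circ P_V\circ\gamma$ is $1$-Lipschitz, and $d(\sigma(s),\sigma'(s))$ has lower limit $0$ at both ends of $\R$. The non-increasing function $h(\sigma'(s))-s$ therefore vanishes identically. So $\sigma'$ is a vertical line, and $\sigma'=\sigma$ by Lemma \ref{lem:asymptotic}. Thus $P_V\gamma(0)=\gamma(0)$ for every $V$, contradicting Lemma \ref{lem:nonisolated}. By symmetry, the two halves are not both falling. Using Lemma \ref{lem:rays} and reversing $\gamma$ if necessary, we may assume that its forward half is rising and its backward half is falling.

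Fix $r_0<s$ and $\epsilon>0$, and make the following choices in order:
\begin{itemize}
\item $W\in B$ through the $Y$-coordinate of $\gamma(s)$, and $r<r_0$ with $d(\gamma(r),P_W\gamma(r))<\epsilon$;
\item $V\in A$ through the $X$-coordinate of $\gamma(r)$, and $u>s$ with $d(\gamma(u),P_V\gamma(u))<\epsilon$.
\end{itemize}
Both $P_W\gamma(r)$ and $P_V\gamma(s)$ lie on $\sigma_{V,W}$. Travelling from $\gamma(r)$ to $\gamma(u)$ by way of $P_W\gamma(r)$, $P_V\gamma(s)$ and $P_V\gamma(u)$, we find
\[u-r\le\epsilon+|h(\gamma(s))-h(\gamma(r))|+(u-s)+\epsilon.\]
Since $|h(\gamma(r_0))-h(\gamma(r))|\le r_0-r$, this gives $s-r_0\le|h(\gamma(s))-h(\gamma(r_0))|+2\epsilon$. As $\epsilon$ is arbitrary, $h\circ\gamma$ is an isometry of $\R$.

Thus $h(g\sigma(s))=\pm s+c$, where the sign and $c$ might depend on $\sigma$. By Lemma \ref{lem:asymptotic}, they are the same for $\sigma_{V,W}$ and $\sigma_{V,W'}$, and also for $\sigma_{V,W'}$ and $\sigma_{V',W'}$. Hence they do not depend on $\sigma$.
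\end{proof}

\subsection{Step 3: The action on the boundaries.}

The isometries with positive sign form a subgroup $\Isom^+(M)$ of index at most two. On it, the \textit{height change} $\chi(g)=h\circ g-h$ is a homomorphism to $\R$. If $g\in\Isom^+(M)$, then $s\mapsto g\sigma_{V,W}(s-\chi(g))$ is again a vertical line. By Lemma \ref{lem:asymptotic}, its $X$-coordinate depends only on $V$ and its $Y$-coordinate only on $W$. So $\Isom^+(M)$ acts on $A$ and on $B$, with
\begin{equation}\label{eq:action}
g\sigma_{V,W}(s)=\sigma_{gV,gW}(s+\chi(g)).
\end{equation}
Define distances on $A$ and $B$ by
\begin{align*}
\rho(V,V')&=\sup_{W\in B,\ s\in\R}e^{s}\,d\big(\sigma_{V,W}(s),\sigma_{V',W}(s)\big),\\
\rho(W,W')&=\sup_{V\in A,\ s\in\R}e^{-s}\,d\big(\sigma_{V,W}(s),\sigma_{V,W'}(s)\big).
\end{align*}

\begin{lemma}\label{lem:similarity}
These are complete metrics inducing the boundary topologies. An element $g\in\Isom^+(M)$ multiplies distances by $e^{\chi(g)}$ in $A$ and by $e^{-\chi(g)}$ in $B$. With $D(r)=d_X(V(r),V'(r))$, we have
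\begin{equation}\label{eq:rho}
\tfrac12e^rD(r)\le\rho(V,V')\le e^{r+D(r)}\qquad\text{for all }r\in\R,
\end{equation}
and likewise in $B$.
\end{lemma}

\begin{proof}
The lower bound in \eqref{eq:rho} comes from \eqref{eq:lower}. For the upper bound it suffices, by \eqref{eq:upper}, to show that $e^sD(s)\le e^{r+D(r)}$ for all $s$. When $s\ge r$ this follows from \eqref{eq:contract}. When $s\le r$, we have $e^sD(s)\le e^s(D(r)+2(r-s))\le e^r(D(r)+1)$.

So $\rho$ is finite and separates points, and it inherits the triangle inequality from $d$. By \eqref{eq:rho}, $\rho$-convergence implies pointwise convergence. Conversely, if $V_n\to V$ pointwise, then $\limsup\rho(V_n,V)\le e^r$ for every $r$, so $\rho(V_n,V)\to0$. A $\rho$-Cauchy sequence converges pointwise to a vertical line, so $\rho$ is complete. The scaling factors follow from \eqref{eq:action}.
\end{proof}

By the contraction mapping theorem, \textit{every $g\in\Isom^+(M)$ with $\chi(g)\neq0$ fixes a point of $A$ and a point of $B$.}

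\section{The height change and its kernel}\label{sec:kernel}

For the rest of the paper $G$ acts geometrically on $M$. Let $K\subset G$ be the preimage of $\Isom^+(M)$. It has index at most two, so it also acts geometrically. In this section we study $\Gamma=\ker(\chi:K\to\R)$.

\subsection{The action of the kernel on the boundaries}

\begin{lemma}\label{lem:discrete}
There is $\tau>0$ with $\chi(K)=\tau\Z$.
\end{lemma}

\begin{proof}
Choose $o\in M$ and $R$ such that the orbit $Ko$ is $R$-dense. Since $h$ is unbounded, $\chi(K)\ne0$. If $0<\chi(g)\le1$, then $g$ fixes some $V\in A$ and $W\in B$, so it moves the points of $\sigma_{V,W}$ by at most $1$. Some conjugate of $g$ in $K$ then moves $o$ by at most $2R+1$. Only finitely many elements do so. Thus $\chi(K)\cap(0,1]$ is finite, and $\chi(K)$ is discrete.
\end{proof}

Give $A\times B$ the maximum metric, also written $\rho$. The group $\Gamma$ acts on it by isometries.

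\begin{lemma}\label{lem:chains}
Let $z\in A\times B$.
\begin{enumerate}
\item The orbit $\Gamma z$ is $L$-dense in $A\times B$ for some $L$.
\item There is a finite set $F\subset\Gamma$ such that $\langle F\rangle$ contains every $g\in\Gamma$ for which $z$ and $gz$ are joined by a $1$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi(V,W)=\sigma_{V,W}(0)$ from $A\times B$ to $h\inv(0)$ is $\Gamma$-equivariant. By \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:rho},
\begin{equation}\label{eq:pi}
\tfrac14\,d(\pi z,\pi z')\le\rho(z,z')\le e^{2d(\pi z,\pi z')}\qquad\text{for all }z,z'\in A\times B.
\end{equation}
Put $o=\pi z$, let $Ko$ be $R$-dense, and fix $t\in K$ with $\chi(t)=\tau$. A point of height $0$ is within $R$ of some $gt^jo$, where $g\in\Gamma$ and $|j|\le R/\tau$. It is therefore within a uniform distance of $go$. The upper bound in \eqref{eq:pi} now gives (1).

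The set $F=\{g\in\Gamma\mid\rho(z,gz)\le2L+1\}$ is finite by the lower bound in \eqref{eq:pi}. Given a $1$-chain $z=z_0,\dots,z_n=gz$ with $n\ge1$, choose $g_i\in\Gamma$ with $\rho(g_iz,z_i)\le L$, taking $g_0=1$ and $g_n=g$. Each $g_i\inv g_{i+1}$ lies in $F$, which proves (2).
\end{proof}

\subsection{The kernel is locally virtually nilpotent}

\begin{thm}[Gromov \cite{Gromov}]\label{thm:Gromov}
A finitely generated group of polynomial growth is virtually nilpotent.
\end{thm}

\begin{prop}\label{prop:nilpotent}
Every finitely generated subgroup of $\Gamma$ is virtually nilpotent.
\end{prop}

\begin{proof}
Fix $o\in M$ and a finite symmetric set $S\subset\Gamma$ containing $1$. If $g=q_1\cdots q_n$ with $q_i\in S$, then $o,\,q_1o,\,q_1q_2o,\dots,\,go$ is an $R$-chain of constant height, where $R=\max_{q\in S}d(o,qo)$. By Lemma \ref{lem:shortcut}, $d(o,go)\le4\log n+2C$. By the Milnor--Schwarz lemma \cite[I.8.19]{BH}, $K$ is finitely generated and $g$ has word length $O(\log n)$ in $K$. Balls in $K$ grow at most exponentially, so $|S^n|$ is bounded by a polynomial in $n$. Now apply Theorem \ref{thm:Gromov}.
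\end{proof}

We will use two textbook facts about a finitely generated virtually nilpotent group (see \cite[Chapter 1]{Segal}). All of its subgroups are finitely generated. The image of an injective endomorphism has finite index, because it has the same Hirsch length as the group.

\section{Proof of Theorem \ref{thm:main}: connected boundaries and ascending extensions}\label{sec:proof}

In this section we express the connectedness of each boundary in algebraic terms, and then go through the three cases.

\subsection{A criterion for connectedness}

\begin{Def}
Let $t\in K$ have $\chi(t)=\pm\tau$. A \textit{base} for $t$ is a finitely generated subgroup $H\subset\Gamma$ such that $tHt\inv\subset H$ and $K=\langle H,t\rangle$.
\end{Def}

If $H$ is a base and $f(k)=tkt\inv$, then the natural surjection $\HNN(H,f)\to K$ is an isomorphism. Indeed, each element of $\HNN(H,f)$ can be written $t^{-i}kt^j$ with $k\in H$. If its image is trivial, then applying $\chi$ gives $i=j$, and so $k=1$.

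\begin{prop}\label{prop:criterion}
An element $t\in K$ with $\chi(t)=\tau$ has a base if and only if $A$ is connected. An element $t\in K$ with $\chi(t)=-\tau$ has a base if and only if $B$ is connected.
\end{prop}

\begin{proof}
By symmetry we may assume that $\chi(t)=\tau$. Let $z=(a,b)\in A\times B$ be fixed by $t$, and take $L$ and $F$ from Lemma \ref{lem:chains}.

Suppose that $A$ is connected. Let $H$ be generated by
\[E=\{g\in\Gamma\mid\rho(b,gb)\le1\}.\]
We have $\rho(b,tgt\inv b)=e^{-\tau}\rho(b,gb)$. So $tHt\inv\subset H$, and each $g\in\Gamma$ has $t^ngt^{-n}\in H$ for large $n$. In particular $K=\langle H,t\rangle$. If $g\in E$, then the connected set $A\times\{b\}$ contains a $1$-chain from $z$ to $(ga,b)$, and one more step reaches $gz$. Therefore $H\subset\langle F\rangle$. The latter group is finitely generated, and it is virtually nilpotent by Proposition \ref{prop:nilpotent}. So $H$ is finitely generated, and is a base.

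Conversely, let $H$ be a base, with finite symmetric generating set $S$. The orbit $Ka$ is dense in $A$, since its subset $t^{-n}\Gamma a$ is $e^{-n\tau}L$-dense. Suppose that $\phi:A\to\{0,1\}$ is continuous and not constant. Call a pair $(g,q)\in K\times S$ \textit{split} if $\phi(ga)\ne\phi(gqa)$. Split pairs exist. Otherwise $g\mapsto\phi(ga)$ would be invariant under right multiplication by $S$ and by $t$, and $\phi$ would be constant on $Ka$.

For each $q\in S$, fix an expression $tqt\inv=q_1\cdots q_m$ with $q_i\in S$. Since $t$ fixes $a$, the points
\[gt\inv q_1\cdots q_i\,a\qquad(0\le i\le m)\]
run from $ga$ to $gqa$. So if $(g,q)$ is split, then one of the pairs $(gt\inv q_1\cdots q_{i-1},\,q_i)$ is split. Iterating, we obtain split pairs $(g_n,k_n)$ such that $\chi(g_n)=\chi(g_0)-n\tau$ and the elements $g_n\inv g_{n+1}$ lie in a finite set. By Lemma \ref{lem:similarity}, both $\rho(g_na,g_{n+1}a)$ and $\rho(g_na,g_nk_na)$ are $O(e^{-n\tau})$. As $A$ is complete, $g_na$ and $g_nk_na$ converge to the same point. This contradicts the continuity of $\phi$, so $A$ is connected.
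\end{proof}

Fix $t\in K$ with $\chi(t)=\tau$, so that $K=\Gamma\rtimes\langle t\rangle$.

\subsection{Proof of Theorem \ref{thm:main}, Part 1: no connected boundary.}

\begin{thm}[{Bieri--Strebel \cite[Theorem A]{BS}}]\label{thm:BS}
Let $K=\Gamma\rtimes\langle t\rangle$ be a finitely presented group, with $t$ of infinite order. Then there are finitely generated subgroups $H_1,H_2\subset H\subset\Gamma$ such that $K$ is the HNN extension of $H$ with stable letter $t$ and associated subgroups $H_1$ and $H_2=tH_1t\inv$.
\end{thm}

\begin{proof}[Proof of Part 1]
Suppose that $G$ is finitely presented. Then so is $K$, and we take $H,H_1,H_2$ from Theorem \ref{thm:BS}. If $H_1$ and $H_2$ are both proper in $H$, choose $k\in H\setminus(H_1\cup H_2)$. By Britton's lemma, $t$ and $ktk\inv$ generate a free group of rank two. Its commutator subgroup is a nonabelian free subgroup of $\Gamma$, contradicting Proposition \ref{prop:nilpotent}. Hence $H_1=H$ or $H_2=H$, and $H$ is a base for $t$ or for $t\inv$. By Proposition \ref{prop:criterion}, one of $A$ and $B$ is connected.
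\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, Part 2: one connected boundary.}

\begin{proof}[Proof of Part 2]
By symmetry, assume that $A$ is connected and $B$ is not. By Proposition \ref{prop:criterion}, $t$ has a base $H$, and no element of height change $-\tau$ has one.

Conjugation by an element $g\in G\setminus K$ would preserve $K$ and negate $\chi$, making $gHg\inv$ a base for $gtg\inv$. So $G=K\cong\HNN(H,f)$, where $f(k)=tkt\inv$. The group $H$ is virtually nilpotent by Proposition \ref{prop:nilpotent}, and hence $[H:f(H)]<\infty$. Finally $f(H)\ne H$, since otherwise $H$ would be a base for $t\inv$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, Part 3: two connected boundaries.}

\begin{proof}[Proof of Part 3]
Any two points of the connected space $A\times B$ are joined by a $1$-chain. So $\Gamma$ is finitely generated by Lemma \ref{lem:chains}, and virtually nilpotent by Proposition \ref{prop:nilpotent}. The required subgroup is $K\cong\Gamma\rtimes\Z$.
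\end{proof}

\end{document}
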